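# A short proof of the quantum Knaster–Tarski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenča and Lindenhovius showed that the fixpoints of a monotone endomap of a quantum suplattice form a quantum suplattice. We give a short, complete proof. A quantum poset is a quantum suplattice exactly when every relation into it has a supremum, and each supremum among the fixpoints is a single supremum in the ambient poset. The argument needs no duality theorem, complementation, power set or monad multiplication. The same criterion also gives short proofs of their theorems on duality, down-sets, Galois adjoints and algebras.

## 1. Introduction

A quantum poset $Y$ is a *quantum suplattice* if its embedding into its quantum poset of down-sets has a lower Galois adjoint. Section 4 gives the exact definition. We prove the following theorem of Jenča and Lindenhovius [JL, Theorem 11.4].

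**Theorem A.** *Let $Y$ be a quantum suplattice and $F\colon Y\to Y$ a monotone function. There is a largest subset $\operatorname{Fix}(F)$ of $Y$ whose inclusion $J$ satisfies $FJ=J$. With the induced order, it is a quantum suplattice.*

**Previous work.** The classical theorem is Tarski's [T]. The only earlier proof of Theorem A that I know is the one outlined in [JL]. It has five stages.

1. Construct the down-set monad from a compact closed category of monotone relations (§§3–4).
2. Construct an up-set functor and deduce a complementation on quantum power sets (§§5–6).
3. Develop Galois connections and closure operators, and use the monad multiplication to show that down-sets form a quantum suplattice (§§7–8).
4. Use complementation and an iterated power set to show that the opposite of a quantum suplattice is a quantum suplattice (§9).
5. Show that the postfixpoints form a quantum suplattice, dualize to prefixpoints, and write $\operatorname{Fix}(F)$ as the prefixpoints of $F$ on its postfixpoints (§11).

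Analogues for categories enriched in a quantale appear in [LZ, Theorem 3.11] and [GLNR, Theorem 2.16]. They also use the two-step argument of stage 5.

**What is new.** The contribution is the proof. We extend the pointwise order from functions to arbitrary relations by setting
$$A\sqsubseteq B\iff BA^\dagger\le R,$$
where $R$ is the quantum order. This gives an elementary notion of completeness, for which the fixpoint theorem takes one supremum (Section 3). We then show directly that this notion agrees with the definition in [JL] (Section 4). Stages 2–4 are not needed, stage 1 shrinks to one lemma, and stage 5 becomes one step.

No result of [JL] is assumed. Besides the basic rules of Section 2, we use only the existence of internal homs of quantum posets [KLM], which is already needed to define a quantum suplattice. Section 5 is not needed for Theorem A. It derives the other principal theorems of [JL] on quantum suplattices.

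**Sources of the ideas.** Defining suprema through relations of upper bounds is standard in relation algebra [SS] and, in the form of weighted colimits, in quantaloid-enriched category theory [S]. The fixpoint argument is a variant of Tarski's. The statements in Lemma 3 appear without proof in [JL, Theorem 4.4 and Lemma 8.2]. Our proof of part (a) follows the approach of [JL, §4] and reproves [K, Theorem B.8]. Our proof of part (b) uses the familiar collage of a relation.

## 2. Conventions

We follow [K, KLM]. A *quantum set* is a family of nonzero finite-dimensional Hilbert spaces, its *atoms*. A *relation* $A\colon X\to Y$ assigns a subspace $A(H,H')\subseteq L(H,H')$ to each pair of atoms $H$ of $X$ and $H'$ of $Y$.

Relations compose like matrices, using products and sums of subspaces, and $BA$ means $B\circ A$. The identity $I$ has entries $\mathbb C1_H$ on the diagonal and $0$ elsewhere. Relations are ordered by entrywise inclusion $\le$. Composition and the adjoint $\dagger$ preserve arbitrary joins, and $(BA)^\dagger=A^\dagger B^\dagger$.

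A *function* is a relation $f$ with $I\le f^\dagger f$ and $ff^\dagger\le I$. These inequalities give
$$fA\le B\iff A\le f^\dagger B,\qquad\qquad Af^\dagger\le B\iff A\le Bf. \tag{1}$$

A *quantum poset* $(Y,R)$ is a quantum set with a relation $R\colon Y\to Y$ such that $RR\le R$ and $R\wedge R^\dagger=I$. The order $I$ is called *trivial*. A function $F\colon(X,R_X)\to(Y,R_Y)$ is *monotone* if $FR_X\le R_YF$, or equivalently $FR_XF^\dagger\le R_Y$. Every function with trivially ordered domain is monotone.

A *subset* $P$ of $Y$ is a subfamily of its atoms. Its inclusion $J$ is a function with $J^\dagger J=I$, and its induced order is $J^\dagger RJ$. Since $\mathbb C1_H$ has only two subspaces, $P\mapsto JJ^\dagger$ is an order isomorphism from subsets of $Y$ to relations $e\le I$.

## 3. Suprema of relations, and fixpoints

Let $(Y,R)$ be a quantum poset and $Z$ a quantum set. For relations $A,B\colon Z\to Y$, write
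$$A\sqsubseteq B\quad\text{if}\quad BA^\dagger\le R.$$
For ordinary sets, this says that for each $z$, every $A$-value of $z$ lies below every $B$-value of $z$. It is not a preorder on relations, but it obeys the following rules.

**Lemma 1.** *Let $f,g$ be functions, $F$ a monotone function, and $A,B,K,A_i,B_j$ relations, all of matching types.*

* (a) $\bigvee_i A_i\sqsubseteq\bigvee_j B_j$ *if and only if $A_i\sqsubseteq B_j$ for all $i,j$. In particular, $\sqsubseteq$ persists when either side is made smaller.*
* (b) $f\sqsubseteq f$. *If $A\sqsubseteq f\sqsubseteq B$, then $A\sqsubseteq B$. If $f\sqsubseteq g\sqsubseteq f$, then $f=g$.*
* (c) *If $A\sqsubseteq B$, then $FA\sqsubseteq FB$.*
* (d) $R^\dagger A\sqsubseteq B\iff A\sqsubseteq B$, *and* $AK\sqsubseteq B\iff A\sqsubseteq BK^\dagger$.

*Proof.* (a) Composition and $\dagger$ preserve joins.

(b) First, $ff^\dagger\le I\le R$. Second, $BA^\dagger\le(Bf^\dagger)(fA^\dagger)\le RR\le R$. Third, $gf^\dagger\le R\wedge R^\dagger=I$, so $g\le f$ by (1), and symmetrically $f\le g$.

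(c) We have $FBA^\dagger F^\dagger\le FRF^\dagger$, and $F$ is monotone.

(d) By reflexivity and transitivity, $BA^\dagger R\le R$ is equivalent to $BA^\dagger\le R$. Both sides of the second equivalence say that $BK^\dagger A^\dagger\le R$. ∎

**Definition.** A function $s\colon Z\to Y$ is the *supremum* of a relation $A\colon Z\to Y$, written $s=\sup A$, if
$$A\sqsubseteq B\iff s\sqsubseteq B\qquad\text{for all relations }B\colon Z\to Y.$$
We call $Y$ *complete* if every relation from every quantum set into $Y$ has a supremum.

By Lemma 1(b), an equivalent condition is that $A\sqsubseteq s$ and that $A\sqsubseteq B$ implies $s\sqsubseteq B$. The same part shows that suprema are unique. Note that $B$ ranges over all relations, not just functions.

**Proposition 2.** *Let $Y$ be complete and $F\colon Y\to Y$ monotone. Then $\operatorname{Fix}(F)$ exists and is complete.*

*Proof.* **The subset.** An inclusion $J$ satisfies $FJ=J$ exactly when $e=JJ^\dagger$ satisfies $Fe=e$. The relations $e\le I$ with $Fe=e$ are closed under joins, so there is a largest one. Hence $P=\operatorname{Fix}(F)$ exists. Let $J$ be its inclusion. For relations $A,B\colon Z\to P$, (1) gives
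$$A\sqsubseteq B\text{ in }P\iff JA\sqsubseteq JB\text{ in }Y. \tag{2}$$

**The construction.** Let $A\colon Z\to P$ be a relation, and let $U$ be the join of all $B\colon Z\to P$ with $A\sqsubseteq B$. Then $A\sqsubseteq U$. Put
$$\mathcal G=\{\text{functions }g\colon Z\to Y\ :\ g\sqsubseteq Fg\text{ and }g\sqsubseteq JU\},\qquad s=\sup\Big(JA\vee\bigvee\mathcal G\Big).$$
Here $\vee$ and $\bigvee$ are joins of relations. Thus $JA\sqsubseteq s$, and $g\sqsubseteq s$ for all $g\in\mathcal G$.

**The function $s$ is fixed.** We have $JA\sqsubseteq JU$, and $g\sqsubseteq JU$ for all $g\in\mathcal G$. Hence $s\sqsubseteq JU$. Likewise
$$JA=FJA\sqsubseteq Fs\qquad\text{and}\qquad g\sqsubseteq Fg\sqsubseteq Fs\quad(g\in\mathcal G),$$
so $s\sqsubseteq Fs$. Applying $F$ to these two conclusions gives $Fs\sqsubseteq FJU=JU$ and $Fs\sqsubseteq FFs$. So $Fs\in\mathcal G$, and therefore $Fs\sqsubseteq s$. Hence $Fs=s$.

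**It is the supremum in $P$.** Since $ss^\dagger\le I$ and $Fss^\dagger=ss^\dagger$, the maximality of $P$ gives $ss^\dagger\le JJ^\dagger$. Thus $s\le ss^\dagger s\le JJ^\dagger s\le s$, so $s=Jt$ with $t=J^\dagger s$. This $t$ is a function, because $t^\dagger t=s^\dagger s\ge I$ and $tt^\dagger\le J^\dagger J=I$.

By (2), $A\sqsubseteq t\sqsubseteq U$. If $A\sqsubseteq B$, then $B\le U$, so $t\sqsubseteq B$. Hence $t=\sup A$. ∎

## 4. Quantum suplattices are the complete quantum posets

We recall the definition of down-sets. The product $\times$ is the atomwise tensor product, and $\mathbf 1$ has the single atom $\mathbb C$. The dual $Y^*$ has the dual spaces as atoms, and the dual $N^*$ of a relation $N$ consists of the transposed operators. The quantum poset $\mathbf 2$ has two one-dimensional atoms, ordered as $0<1$. A relation $G$ into $\mathbf 2$ is thus a pair $G_0,G_1$ of relations into $\mathbf 1$.

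The category of quantum posets and monotone functions is monoidal closed under $\times$ [KLM]. The quantum poset of *down-sets* of $(Y,R)$ is defined as the internal hom
$$(DY,Q)=[(Y^*,R^*),\mathbf 2].$$
This means that there is a monotone function $\mathrm{ev}\colon DY\times Y^*\to\mathbf 2$ such that, for every quantum poset $Z$, the map $k\mapsto\mathrm{ev}\,(k\times I)$ is a bijection from monotone functions $Z\to DY$ to monotone functions $Z\times Y^*\to\mathbf 2$. We use nothing about how $DY$ is constructed.

Sending an operator $v$ to the functional $z\otimes\varphi\mapsto\varphi(vz)$ gives an order isomorphism $V\mapsto V^\flat$ from relations $Z\to Y$ to relations $Z\times Y^*\to\mathbf 1$. Evaluating on $z\otimes\varphi$ shows that
$$V^\flat(K\times N^*)=(NVK)^\flat. \tag{3}$$
Define the *membership relation* $E\colon DY\to Y$ by $E^\flat=\mathrm{ev}_1$. By (3), this is the relation called $\ni$ in [JL].

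**Lemma 3.**

* (a) *For every quantum poset $(Z,T)$, the map $k\mapsto Ek$ is a bijection from monotone functions $Z\to DY$ to relations $V\colon Z\to Y$ with $R^\dagger VT^\dagger\le V$.*
* (b) *A relation $S\colon DY\to DY$ satisfies $S\le Q$ if and only if $ES^\dagger\le E$.*

*Proof.* (a) We first describe the monotone functions from a quantum poset $(W,O)$ to $\mathbf 2$. Two relations $M,N\colon W\to\mathbf 1$ satisfy $MN^\dagger=0$ exactly when they are orthogonal at every atom.

Let $G\colon W\to\mathbf 2$ be a relation. At each atom $H$, write $G_i(H,\mathbb C)=L(H,\mathbb C)p_i$ with $p_i$ a projection. The condition $GG^\dagger\le I$ says that $p_0p_1=0$. Given this, $I\le G^\dagger G$ says that $1\in p_0L(H)p_0+p_1L(H)p_1$, that is, $p_0+p_1=1$. So $G$ is a function exactly when $G_0=G_1^\perp$. Such a function is monotone exactly when $G_0OG_1^\dagger=0$, that is, $G_1O^\dagger\le G_0^\perp=G_1$.

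Now take $(W,O)=(Z\times Y^*,T\times R^*)$ and write $G_1=V^\flat$. By (3), $G_1O^\dagger=(R^\dagger VT^\dagger)^\flat$. So monotone functions $Z\times Y^*\to\mathbf 2$ correspond bijectively to relations $V$ with $R^\dagger VT^\dagger\le V$. By (3) again, $\mathrm{ev}\,(k\times I)$ corresponds to $Ek$.

(b) Taking $k=I$ in (a) gives $R^\dagger EQ^\dagger\le E$. This proves the forward implication, and also that $R^\dagger E=E$.

Conversely, suppose $ES^\dagger\le E$. On the disjoint union of two copies of $DY$, consider the block relations
$$T=\begin{pmatrix}I&0\\S&I\end{pmatrix},\qquad\nabla=\begin{pmatrix}I&I\end{pmatrix}.$$
Then $T$ is an order, $\nabla$ is a function to $DY$, and
$$R^\dagger E\nabla T^\dagger=\begin{pmatrix}E&\ ES^\dagger\vee E\end{pmatrix}=E\nabla.$$
By (a), $E\nabla=Ek$ for some $k$ that is monotone for $T$. Injectivity in (a), applied with the trivial order, gives $k=\nabla$. So $\nabla$ is monotone for $T$, and $S\le\nabla T\nabla^\dagger\le Q$. ∎

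By Lemma 3(a), there is a unique monotone function $\eta\colon Y\to DY$ with $E\eta=R^\dagger$. This is the embedding $\downarrow\!\{\cdot\}$ of [JL]. By definition [JL, Definitions 7.1 and 8.1], $Y$ is a *quantum suplattice* if $\eta$ has a lower adjoint, that is, a function $\sigma\colon DY\to Y$ with
$$R\sigma=\eta^\dagger Q.$$
Such a $\sigma$ is automatically monotone, since $\sigma Q\le R\sigma Q=\eta^\dagger QQ=R\sigma$.

**Proposition 4.** *A function $\sigma\colon DY\to Y$ is lower adjoint to $\eta$ if and only if $\sigma=\sup E$. Moreover, $Y$ is a quantum suplattice if and only if it is complete.*

*Proof.* Let $B\colon DY\to Y$ be a relation. By (1), $B\le R\sigma\iff\sigma\sqsubseteq B$. By (1) and Lemma 3(b),
$$B\le\eta^\dagger Q\iff\eta B\le Q\iff EB^\dagger\eta^\dagger\le E\iff EB^\dagger\le E\eta=R^\dagger\iff E\sqsubseteq B. \tag{4}$$
This proves the first claim. In particular, every complete quantum poset is a quantum suplattice.

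Conversely, suppose $\sigma=\sup E$ exists, and let $A\colon Z\to Y$ be a relation. Order $Z$ trivially. Lemma 3(a) gives a function $k$ with $Ek=R^\dagger A$. By Lemma 1(d), for every $B\colon Z\to Y$,
$$A\sqsubseteq B\iff Ek\sqsubseteq B\iff E\sqsubseteq Bk^\dagger\iff\sigma\sqsubseteq Bk^\dagger\iff\sigma k\sqsubseteq B.$$
Hence $\sup A=\sigma k$. ∎

**Proof of Theorem A.** By Proposition 4, $Y$ is complete. By Proposition 2, $\operatorname{Fix}(F)$ exists and is complete. By Proposition 4 again, it is a quantum suplattice. ∎

**Remark.** The same proof shows that the common fixpoints of any commuting family of monotone endomaps form a quantum suplattice, as in Tarski's classical theorem. In Proposition 2, require $Fe=e$ and $g\sqsubseteq Fg$ for every $F$ in the family. The only extra check is in the claim $Fs\in\mathcal G$: for each $F'$ in the family, $s\sqsubseteq F's$ gives $Fs\sqsubseteq FF's=F'Fs$.

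## 5. The other structure theorems

Lemma 3(a) is the universal property of the adjunction that defines the down-set monad in [JL]. The unit of that monad is $\eta$. Its action on a monotone function $F\colon X\to Y$ and its multiplication $\mu\colon DDY\to DY$ are determined by
$$E_Y\,DF=R_Y^\dagger FE_X,\qquad E_Y\,\mu=E_YE_{DY}.$$
A monotone function $F$ between quantum suplattices is a *homomorphism* if $F\sigma_X=\sigma_Y\,DF$. An *upper adjoint* of $F$ is a function $G$ with $R_YF=G^\dagger R_X$.

**Theorem B** ([JL, Theorems 9.4, 8.3, 8.4 and 8.5]).

* (a) *The opposite of a quantum suplattice is a quantum suplattice.*
* (b) *For every quantum poset $Y$, the quantum poset $DY$ is a quantum suplattice, with $\sigma_{DY}=\mu$.*
* (c) *A monotone function between quantum suplattices is a homomorphism if and only if it has an upper adjoint.*
* (d) *The Eilenberg–Moore category of the down-set monad is isomorphic to the category of quantum suplattices and homomorphisms.*

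*Proof.* We use Proposition 4 throughout. By Lemma 1(d), if $\sup A$ exists, then $\sup(R^\dagger A)=\sup A$, and $\sup(Ak)=(\sup A)k$ for every function $k$.

(a) Replacing $R$ by $R^\dagger$ reverses $\sqsubseteq$. Given $A$, let $L$ be the join of all $B$ with $B\sqsubseteq A$, and let $s=\sup L$. Then $L\sqsubseteq s\sqsubseteq A$. So $B\sqsubseteq A\iff B\sqsubseteq s$, and $s$ is the supremum of $A$ in the opposite order.

(b) By Lemma 3(b), relations $A,B\colon Z\to DY$ satisfy $A\sqsubseteq B$ exactly when $EAB^\dagger\le E$. This condition depends on $A$ only through $EA$. By Lemma 3(a), $EA=Es$ for some function $s$, and then $s=\sup A$. For $A=E_{DY}$ we may take $s=\mu$.

(c) We show that both conditions are equivalent to
$$F\sup A=\sup(FA)\qquad\text{for all relations }A\text{ into }X. \tag{5}$$

The proof of Proposition 4 gives $\sigma_Y\,DF=\sup(FE_X)$. So being a homomorphism is the case $A=E_X$ of (5). This case implies the general one: if $R_X^\dagger A=E_Xk$, then
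$$F\sup A=F\sigma_Xk=\sup(FE_Xk)=\sup(FR_X^\dagger A)=\sup(FA).$$
The last equality holds because $FA\le FR_X^\dagger A\le R_Y^\dagger FA$.

If $R_YF=G^\dagger R_X$, then (1) gives $FA\sqsubseteq B\iff A\sqsubseteq GB$. Applying this to both $A$ and $\sup A$ gives (5).

Conversely, assume (5). Put $L=F^\dagger R_Y^\dagger$ and $G=\sup L$. For $A\colon Y\to X$, (1) gives $A\le L\iff FA\sqsubseteq I$. In particular, $FG=\sup(FL)\sqsubseteq I$. Therefore
$$A\le L\implies A\sqsubseteq G\implies FA\sqsubseteq FG\sqsubseteq I\implies A\le L.$$
Since $A\sqsubseteq G\iff A\le R_X^\dagger G$, we get $L=R_X^\dagger G$. Taking adjoints gives $R_YF=G^\dagger R_X$.

(d) Let $a\colon DY\to Y$ be an algebra, so that $a$ is monotone and $a\eta=I$. Since $E\eta E=R^\dagger E=E$, Lemma 3(b) gives $\eta E\sqsubseteq I$. Applying $a$ gives $E\sqsubseteq a$. If $E\sqsubseteq B$, then $I\sqsubseteq\eta B$ by (4), and applying $a$ gives $a\sqsubseteq B$. Thus $a=\sup E$, so $Y$ is a quantum suplattice with $\sigma=a$.

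Conversely, in a quantum suplattice, $\sigma\eta=\sup(E\eta)=\sup R^\dagger=I$. Since $\sigma$ has the upper adjoint $\eta$, parts (b) and (c) give $\sigma\mu=\sigma\,D\sigma$. So $\sigma$ is an algebra. Finally, algebra morphisms and homomorphisms are defined by the same equation. ∎

## References

[GLNR] R. Ghrist, M. Lopez, P. R. North and H. Riess, *Categorical diffusion of weighted lattices*, arXiv:2501.03890.

[JL] G. Jenča and B. Lindenhovius, *Quantum suplattices*, Proceedings of QPL 2023, EPTCS; arXiv:2308.16495.

[K] A. Kornell, *Quantum sets*, J. Math. Phys. 61 (2020), 102202.

[KLM] A. Kornell, B. Lindenhovius and M. Mislove, *A category of quantum posets*, Indag. Math. 33 (2022); arXiv:2101.11184.

[LZ] H. Lai and D. Zhang, *Many-valued complete distributivity*, arXiv:math/0603590.

[SS] G. Schmidt and T. Ströhlein, *Relations and Graphs*, Springer, 1993.

[S] I. Stubbe, *Categorical structures enriched in a quantaloid: categories, distributors and functors*, Theory Appl. Categ. 14 (2005), 1–45; arXiv:math/0409473.

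[T] A. Tarski, *A lattice-theoretical fixpoint theorem and its applications*, Pacific J. Math. 5 (1955), 285–309.
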